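\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{definition} \newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oo}{\omega}
\newcommand{\ddd}{\overrightarrow{\Delta}}
\newcommand{\pk}{\overrightarrow{p_k}}
\newcommand{\tmk}{\Lambda^kT^*M}

\title{A short proof of the Magniez--Ouhabaz estimates\\
for the heat semigroup on differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Magniez and Ouhabaz proved $L^p$, gradient and heat kernel estimates on a doubling
manifold with a Gaussian upper bound, when the negative part of the Bochner curvature
term is in an enlarged Kato class. We derive all of them from one weighted
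$L^2-L^\infty$ inequality, obtained from H\"older's inequality by absorbing a supremum.
No Sobolev-type inequality is needed. The argument also removes the logarithm from the
$L^p$ estimate. Two examples show that two hypotheses which are implicit in the original
proof cannot be dropped.
\end{abstract}

\section{Introduction and main results}

In what follows $M$ is a connected, complete, non-compact Riemannian manifold with
distance $\rho$ and measure $\mu$, and $v(x,r)=\mu(B(x,r))$. We write $\Delta\ge0$ for the
Laplace--Beltrami operator and $p(t,x,y)$ for the kernel of $e^{-t\Delta}$. The standing
assumptions are volume doubling,
\begin{equation}\tag{D}\label{D}
v(x,\lambda r)\le C\lambda^Dv(x,r),\qquad x\in M,\ r>0,\ \lambda\ge1,
\end{equation}
and the Gaussian upper bound
\begin{equation}\tag{G}\label{G}
p(t,x,y)\le\frac{C}{v(x,\sqrt t)}\exp\Big(-c\frac{\rho^2(x,y)}{t}\Big),
\qquad x,y\in M,\ t>0.
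\end{equation}

Let $\ddd_k=d^*d+dd^*=\nabla^*\nabla+R_k$ be the Hodge--de Rham Laplacian on $k$-forms,
with its Bochner decomposition. Its heat kernel $\pk(t,x,y)$ maps the fibre at $y$ to the
fibre at $x$, and $|\pk(t,x,y)|$ is the operator norm. The semigroup $e^{-t\ddd_k}$ is
contractive on $L^2$. On $L^p$ it may grow because of the negative part $R_k^-$ of $R_k$,
and the problem is to bound this growth under a weak condition on $R_k^-$.

\begin{defi}
Put $W(x)=|R_k^-(x)|$. One writes $R_k^-\in\hat K$ (the \emph{enlarged Kato class}) when,
for some $\alpha>0$,
\begin{equation}\label{kato}
\kappa:=\sup_{x\in M}\int_0^\alpha\!\!\int_Mp(s,x,y)W(y)\,d\mu(y)\,ds<1.
\end{equation}
\end{defi}

We may and do take $\alpha\le1$. Our aim is a short proof of the main theorem of Magniez
and Ouhabaz \cite[Theorem 1.2]{MO}, in the following form.

\begin{thm}\label{main}
Assume \eqref{D}, \eqref{G} and $R_k^-\in\hat K$.
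\begin{enumerate}[(i)]
\item For every $p\in[1,\infty]$ the semigroup $e^{-t\ddd_k}$ acts on $L^p(\tmk)$, and
\[
\|e^{-t\ddd_k}\|_{p-p}\le C(1+t)^{\left|\frac12-\frac1p\right|\frac D2},\qquad t>0.
\]
\item If $k=1$, then $\|\nabla e^{-t\Delta}\|_{p-p}\le Ct^{-\frac1p}$ for $t\ge1$ and
$p\in[2,\infty]$.
\item For $t>0$ and $x,y\in M$,
\[
|\pk(t,x,y)|\le C\,\frac{\big(1+t+\frac{\rho^2(x,y)}{t}\big)^{\frac D2}}
{v(x,\sqrt t)^{\frac12}v(y,\sqrt t)^{\frac12}}\exp\Big(-\frac{\rho^2(x,y)}{4t}\Big).
\]
\item Let $0<c<\frac14$. For $t\ge1$ and $x,y\in M$,
\[
|\pk(t,x,y)|\le C\min\bigg(\frac1{v(x,1)^{\frac12}v(y,1)^{\frac12}},\,
\frac{t^{\frac D2}}{v(x,\sqrt t)}\bigg)\exp\Big(-c\frac{\rho^2(x,y)}{t}\Big).
\]
In particular, if $\inf_xv(x,1)>0$, the first entry of the minimum can be replaced by $1$.
\end{enumerate}
\end{thm}

Assertion $(iii)$ is exactly that of \cite{MO}. Assertion $(i)$ is stronger: in \cite{MO}
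it appears for $t>e$, with $t\log t$ in place of $1+t$. The other two assertions are false
if \cite{MO} is read literally, and we have stated what its proof gives. In $(ii)$ the
restriction $k=1$ is not written there, but it is used in \cite[Proposition 3.5]{MO}. In
$(iv)$ the entry $1$ is claimed without a lower bound on $v(x,1)$, but a factor
$v(y,1)^{-1}$ is lost in the proof of \cite[Proposition 3.4]{MO}. Counterexamples to both
literal statements are given at the end of the paper.

Coulhon and Zhang \cite{CZ} had obtained estimates of this kind under stronger
assumptions. In the present generality the only earlier proof we know is that of
\cite{MO}. It first obtains a form bound for $W$ by Stein interpolation, and an $L^1$ bound
for a scalar Schr\"odinger semigroup by Miyadera's theorem. It then converts \eqref{G} into
a Gagliardo--Nirenberg inequality, perturbs this inequality, and returns to a Gaussian
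bound through the main theorem of Boutayeb, Coulhon and Sikora \cite{BCS}. Davies' method
gives $(iii)$, after which $(i)$, $(ii)$ and $(iv)$ each need a further argument, based on
\cite{Ou}, \cite{Gr} and \cite{CZ} respectively.

Of all this we keep only semigroup domination and Davies' exponential weights. Our starting
point is the pointwise inequality $|e^{-t\ddd_k}\oo|^q\le Ce^{-t\Delta}|\oo|^q$, for small
$t$ and some large $q$. Because it is pointwise, \eqref{G} lets us move the volume factor
and the exponential weight across it together. Taking a supremum in time then lowers the
exponent from $q$ to $2$ in one step. The result is Proposition \ref{key}, from which each
of the four assertions follows in a few lines.

The individual devices are known. H\"older's inequality in the Feynman--Kac formula,
together with Khas'minskii's lemma \cite{Kh}, is used by Carmona \cite{Ca} and Simon
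\cite{Si}; see \cite{Gu} for vector bundles. Absorbing a supremum in time is the idea of
Coulhon's extrapolation lemma \cite{Co}. Extrapolation with volume weights is carried out
by other means in \cite{BCS} and \cite[Theorem 2.1]{CDS}. Lemma \ref{energy} is the
classical estimate of Gaffney and Davies \cite{Ga,Da}, and the passage from a weighted
$L^2$ bound to $(iii)$ is essentially that of \cite{Ou,MO}. For $(i)$ we use the argument
by which Vogt \cite{Vo} removed the same logarithm on subsets of $\R^d$. Finally, Braun and
G\"uneysu \cite{BG} obtain the $L^\infty$ gradient bound behind $(ii)$ in a different way,
from a Bismut-type formula.

Section \ref{prelim} contains two short lemmas, and Section \ref{proof} the proof of the
theorem and the examples. We write $\|\cdot\|_{p-q}$ for the operator norm from $L^p$ to
$L^q$. The letters $C,c$ stand for varying positive constants which never depend on points,
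times, or the parameter $\lambda$ below.

\section{Preliminaries}\label{prelim}

Set $T_t=e^{-t\ddd_k}$ and $P_t=e^{-t\Delta}$. From \eqref{D} we get
\begin{gather}
v(x,r)\le v(y,r+\rho(x,y))\le C\Big(1+\frac{\rho(x,y)}r\Big)^Dv(y,r),\label{centre}\\
\int_Me^{-2\rho(x,y)/r}\,d\mu(y)\le\sum_{j\ge0}e^{-2j}v(x,(j+1)r)\le Cv(x,r).\label{int}
\end{gather}

We use the following classical facts, valid on every complete manifold (see
\cite{St,HSU,Gu}). The space $C_0^\infty(\tmk)$ is a core for $\ddd_k$. The operator $T_t$
maps $L^2$ forms to smooth forms, and its kernel is smooth, with
$\pk(t,y,x)=\pk(t,x,y)^*$. One has $dP_tf=e^{-t\ddd_1}df$ for $f\in W^{1,2}(M)$. Lastly,
let $U$ be a continuous symmetric section of ${\rm End}(\tmk)$ with $U\ge-V$, where $V$ is
a \emph{bounded} continuous function, and let $L$ be the Friedrichs extension of
$\nabla^*\nabla+U$. Then domination and the Feynman--Kac formula give, for $\oo\in L^2$ and
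almost every $x$,
\begin{equation}\label{FK}
|e^{-tL}\oo|(x)\le e^{-t(\Delta-V)}|\oo|(x)
=\E_x\Big[e^{\int_0^tV(X_s)ds}\,|\oo|(X_t)\Big].
\end{equation}
Here $X$ is the Brownian motion with transition density $p$, and functions are taken to be
$0$ after its lifetime.

\begin{lem}\label{holder}
If $R_k^-\in\hat K$, there is $q\in(2,\infty)$ such that
\[
|T_t\oo|^q\le C\,P_t(|\oo|^q)\quad\text{a.e.},\qquad 0<t\le\alpha,\ \oo\in L^2(\tmk).
\]
\end{lem}

\begin{proof}
Choose $q>2$ so large that its conjugate exponent satisfies $q'\kappa<1$. Let
$Z=\int_0^\alpha W(X_s)\,ds$. Integrating in $s_n,\dots,s_1$ in turn, with the Markov
property and \eqref{kato}, we find
\[
\frac{\E_xZ^n}{n!}=\int_{0<s_1<\dots<s_n<\alpha}
\E_x\big[W(X_{s_1})\cdots W(X_{s_n})\big]\,ds\le\kappa^n.
\]
Hence $\E_xe^{q'Z}\le(1-q'\kappa)^{-1}$. The operator $L_n=\ddd_k+(W-n)^+$ has potential
$R_k+(W-n)^+\ge-\min(W,n)$. So \eqref{FK} and H\"older's inequality give
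\[
|e^{-tL_n}\oo|(x)\le\E_x\big[e^Z|\oo|(X_t)\big]
\le(1-q'\kappa)^{-\frac1{q'}}\big(P_t(|\oo|^q)(x)\big)^{\frac1q}.
\]
Now $L_n\ge0$, and for each $\eta$ in the core $C_0^\infty(\tmk)$ we have
$L_n\eta=\ddd_k\eta$ once $n$ is large. Therefore $e^{-tL_n}\oo\to T_t\oo$ in $L^2$
(Trotter--Kato, \cite[Theorem III.4.8]{EN}), and the inequality passes to the limit.
\end{proof}

\begin{lem}\label{energy}
Let $o\in M$, $\lambda\ge0$ and $w=e^{-\lambda\rho(o,\cdot)}$. Then
\begin{equation}\label{gaffney}
\|wT_t\oo\|_2\le e^{\lambda^2t}\|w\oo\|_2,\qquad t\ge0,\ \oo\in L^2(\tmk).
\end{equation}
If $\lambda=1$, then also
\begin{equation}\label{cacc}
\int_0^1\|w\,dP_sf\|_2^2\,ds\le C\|wf\|_2^2,\qquad f\in L^2(M).
\end{equation}
\end{lem}

\begin{proof}
We allow $k=0$. Put $Q=d+d^*$, $u=T_t\oo$, $a(t)=\|wu\|_2$ and $b(t)=\|wQu\|_2$. The
function $h=w^2$ is bounded and Lipschitz, so $hu$ is in the form domain of $\ddd_k$, and
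\[
|Q(hu)-hQu|=|dh\wedge u-i_{\nabla h}u|=|dh|\,|u|\le2\lambda w^2|u|.
\]
Consequently
\[
\tfrac12(a^2)'=-\big(Qu,Q(w^2u)\big)\le-b^2+2\lambda ab.
\]
The right-hand side is at most $\lambda^2a^2$, which gives \eqref{gaffney}. It is also at
most $2\lambda^2a^2-\frac12b^2$, whence $\int_0^1b^2\le a(0)^2+4\lambda^2\int_0^1a^2$. For
$k=0$ and $\lambda=1$, this and \eqref{gaffney} give \eqref{cacc}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The hypotheses of Theorem \ref{main} are in force until the end of its proof. For $t>0$
and $\lambda\ge0$ define $\tau=\tau(t,\lambda)$ by
\[
\frac1\tau=\frac1\alpha+\frac1t+\lambda^2.
\]
Thus $\tau\le\alpha$, $\tau\le t$ and $\lambda^2\tau\le1$.

\begin{prop}\label{key}
For all $o\in M$, $t>0$, $\lambda\ge0$ and $\oo\in L^2(\tmk)$,
\begin{equation}\label{op}
|T_t\oo(o)|^2\le\frac{Ce^{2\lambda^2t}}{v(o,\sqrt\tau)}\,
\big\|e^{-\lambda\rho(o,\cdot)}\oo\big\|_2^2.
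\end{equation}
Consequently, for all $x\in M$,
\begin{equation}\label{ker}
\int_M|\pk(t,x,y)|^2e^{2\lambda\rho(x,y)}\,d\mu(y)\le\frac{Ce^{2\lambda^2t}}{v(x,\sqrt\tau)}.
\end{equation}
\end{prop}

\begin{proof}
Let $w=e^{-\lambda\rho(o,\cdot)}$ and $m_s(x)=v(x,\sqrt s)^{\frac12}w(x)$.

\medskip\noindent\underline{Step 1}. We insert the weights in Lemma \ref{holder}. Let
$0<s\le\tau$. Since $\lambda\le1/\sqrt s$, \eqref{D} and \eqref{centre} show that
\[
m_{2s}(x)\le C\Big(1+\frac{\rho(x,y)}{\sqrt s}\Big)^{\frac D2}e^{\rho(x,y)/\sqrt s}\,m_s(y).
\]
The Gaussian in \eqref{G} absorbs the $q$-th power of the factor in front of $m_s(y)$. As
$p$ is symmetric, we obtain
\[
m_{2s}(x)^q\,p(s,x,y)\le C\frac{m_s(y)^q}{v(y,\sqrt s)}=C\,m_s(y)^{q-2}w(y)^2.
\]
Multiply by $|\eta(y)|^q$, where $\eta\in L^2(\tmk)$, and integrate in $y$. By Lemma
\ref{holder},
\begin{equation}\label{step}
\|m_{2s}T_s\eta\|_\infty^q\le C\,\|m_s\eta\|_\infty^{q-2}\,\|w\eta\|_2^2.
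\end{equation}

\noindent\underline{Step 2}. Let $\oo\in C_0^\infty(\tmk)$ and
\[
S=\sup_{0<s\le\tau}\|m_sT_s\oo\|_\infty.
\]
The weight $m_s$ increases with $s$, and $m_\tau$ is bounded on the support of $\oo$. So
\eqref{step} with $\eta=\oo$ shows that $S<\infty$. Now use \eqref{step} with
$\eta=T_s\oo$, for which $\|w\eta\|_2\le e\|w\oo\|_2$ by \eqref{gaffney}. The supremum over
$s\le\tau/2$ gives
\[
S^q\le C\,S^{q-2}\|w\oo\|_2^2,\qquad\text{hence}\qquad S\le C\|w\oo\|_2.
\]

\noindent\underline{Step 3}. In particular $\|m_\tau T_\tau\oo\|_\infty\le C\|w\oo\|_2$, and
by density this holds for every $\oo\in L^2(\tmk)$. Apply it to $T_{t-\tau}\oo$, use
\eqref{gaffney}, and evaluate the continuous function $m_\tau|T_t\oo|$ at $o$. This proves
\eqref{op}. By duality, \eqref{op} bounds $\|w^{-1}\pk(t,o,\cdot)^*\xi\|_2^2$ by
$Ce^{2\lambda^2t}/v(o,\sqrt\tau)$ for each unit vector $\xi$ of the fibre at $o$. Summing
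over an orthonormal basis gives \eqref{ker}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ Take $\lambda=1/\sqrt t$, so that $t/\tau=2+t/\alpha$. By the Cauchy--Schwarz
inequality, \eqref{ker}, \eqref{int} and \eqref{D},
\[
\int_M|\pk(t,x,y)|\,d\mu(y)\le C\bigg(\frac{v(x,\sqrt t)}{v(x,\sqrt\tau)}\bigg)^{\frac12}
\le C(1+t)^{\frac D4}.
\]
So the kernel defines an operator of norm at most $C(1+t)^{D/4}$ on $L^\infty$, and by
symmetry on $L^1$. Interpolation with $\|T_t\|_{2-2}\le1$ gives $(i)$.

\medskip
$(ii)$ Let $k=1$, $f\in L^2\cap L^\infty(M)$, $x\in M$ and $w=e^{-\rho(x,\cdot)}$. For
$0<s\le\frac12$ we have $dP_1f=T_{1-s}\,dP_sf$. Hence \eqref{op} with $\lambda=1$ and
\eqref{D} give
\[
|dP_1f(x)|^2\le\frac C{v(x,1)}\|w\,dP_sf\|_2^2.
\]
Integrate over $s\in(0,\frac12)$ and use \eqref{cacc} and \eqref{int}:
\[
|dP_1f(x)|^2\le\frac C{v(x,1)}\|wf\|_2^2\le C\|f\|_\infty^2.
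\]
This extends to all $f\in L^\infty(M)$ by truncation to large balls, since Lipschitz bounds
are preserved under pointwise limits. As $P_{t-1}$ is a contraction of $L^\infty$, we get
$\|\nabla P_t\|_{\infty-\infty}\le C$ for $t\ge1$. The spectral theorem gives
$\|\nabla P_t\|_{2-2}\le t^{-1/2}$, and $(ii)$ follows by interpolation.

\medskip
$(iii)$ Write $\rho=\rho(x,y)$, and take $\lambda=\rho/(2t)$ and $\tau=\tau(t/2,\lambda)$.
The semigroup law and the triangle inequality give
\[
e^{\lambda\rho}|\pk(t,x,y)|\le\int_M|\pk(\tfrac t2,x,z)|e^{\lambda\rho(x,z)}\,
|\pk(\tfrac t2,y,z)|e^{\lambda\rho(y,z)}\,d\mu(z).
\]
Apply the Cauchy--Schwarz inequality and \eqref{ker}. Since
$\lambda^2t-\lambda\rho=-\rho^2/(4t)$,
\begin{equation}\label{point}
|\pk(t,x,y)|\le\frac{Ce^{-\rho^2/(4t)}}{v(x,\sqrt\tau)^{\frac12}v(y,\sqrt\tau)^{\frac12}},
\qquad\frac t\tau=2+\frac t\alpha+\frac{\rho^2}{4t}.
\end{equation}
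By \eqref{D}, changing both radii from $\sqrt\tau$ to $\sqrt t$ costs a factor
$C(t/\tau)^{D/2}$. This is $(iii)$.

\medskip
$(iv)$ For $t\ge1$ we have $1\le1/\tau\le C(1+\rho^2/t)$ in \eqref{point}. So changing both
radii to $1$ costs a factor $C(1+\rho^2/t)^{D/2}$, which is absorbed when $\frac14$ is
replaced by $c$. This gives the first entry of the minimum. The second follows in the same
way from $(iii)$ and \eqref{centre}.
\end{proof}

The proof is now complete. The two examples below serve only to justify the wording of
$(iv)$ and $(ii)$.

\medskip\noindent{\bf Example 1}. \emph{For every $k\ge1$, assertion $(iv)$ with first
entry $1$ can fail.} Croke and Karcher \cite{CK} constructed a complete metric on $\R^4$
with positive Ricci curvature whose sectional curvatures and volumes of unit balls tend to
$0$ at infinity. Let $M$ be its product with Euclidean $\R^k$. The curvature is bounded, so
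$R_k^-\in\hat K$. The Ricci curvature is non-negative, so \eqref{D}, \eqref{G} and
$p(1,x,x)\ge c/v(x,1)$ hold by the Bishop--Gromov and Li--Yau \cite{LY} theorems. The
volume form $\sigma$ of the factor $\R^k$ is parallel, hence
$T_t(f\sigma)=(P_tf)\sigma$. Therefore
\[
|\pk(1,x,x)|\ge p(1,x,x)\ge\frac c{v(x,1)},
\]
and this is unbounded on $M$.

\medskip\noindent{\bf Example 2}. \emph{The conclusion of $(ii)$ can fail when $k=2$.} We
smooth out a matrix of Meyers' type \cite{Me}. In polar coordinates $(r,\theta)$ on $\R^2$,
let $A(x)$ be the symmetric matrix with radial eigenvalue $2$ and angular eigenvalue
$\frac12$, and let $L=-{\rm div}(A\nabla)$. The bounded function
\[
u=r^{-\frac12}\sin r\,\cos\theta\in W^{1,2}_{loc}(\R^2)
\]
satisfies $Lu=2u$ off the origin, hence weakly on $\R^2$, a point having zero capacity. By
uniqueness of bounded solutions of the Cauchy problem \cite{Ar}, $e^{-L}u=e^{-2}u$. Fix
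$p>4$. Then $u\in L^p$, while $\nabla u\notin L^p$ near the origin.

Choose disjoint discs $B(x_j,2j)$, $j\ge1$. Let $\psi_j$ be smooth, with values in $[0,1]$,
compactly supported in $B(x_j,2j)\setminus\{x_j\}$, and equal to $1$ where
$1/j\le|x-x_j|\le j$. Put $\tilde A(x)=A(x-x_j)^{\psi_j(x)}$ on the support of $\psi_j$,
and $\tilde A=I$ elsewhere. This matrix is smooth and uniformly elliptic, with determinant
$1$. So the metric $\tilde A^{-1}$ on $\R^2$ is complete, $\mu$ is Lebesgue measure, and
$\Delta=-{\rm div}(\tilde A\nabla)$. Condition \eqref{D} is clear, \eqref{G} is Aronson's
estimate \cite{Ar}, and $R_2=0$ as on any surface.

Suppose that $\nabla e^{-\Delta}$ is bounded on $L^p$. Put $A_j=\tilde A(\cdot+x_j)$ and
$L_j=-{\rm div}(A_j\nabla)$. By translation, the operators $\nabla e^{-L_j}$ are uniformly
bounded on $L^p$. Since $A_j\to A$ boundedly almost everywhere, for $f\in L^2$ and
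$h=(1+L)^{-1}f$ the weak formulation gives
\[
\|(1+L_j)^{-1}f-h\|_{W^{1,2}}\le C\|(A_j-A)\nabla h\|_2\longrightarrow0.
\]
Thus $e^{-L_j}f\to e^{-L}f$ in $L^2$, and weak compactness yields
$\|\nabla e^{-L}f\|_p\le C\|f\|_p$ for $f\in L^2\cap L^p$. Taking
$f=u\mathbf 1_{B(0,n)}$ and letting $n\to\infty$, we get $\nabla u\in L^p$, a
contradiction.

\begin{thebibliography}{99}

\bibitem{Ar} D.G. Aronson, Non-negative solutions of linear parabolic equations,
\textit{Ann. Scuola Norm. Sup. Pisa} 22 (1968) 607--694.

\bibitem{BCS} S. Boutayeb, Th. Coulhon and A. Sikora, A new approach to pointwise heat
kernel upper bounds on doubling metric measure spaces, \textit{Adv. Math.} 270 (2015)
302--374.

\bibitem{BG} M. Braun and B. G\"uneysu, Heat flow regularity, Bismut--Elworthy--Li's
derivative formula, and pathwise couplings on Riemannian manifolds with Kato bounded Ricci
curvature, arXiv:2001.10297.

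\bibitem{Ca} R. Carmona, Regularity properties of Schr\"odinger and Dirichlet semigroups,
\textit{J. Funct. Anal.} 33 (1979) 259--296.

\bibitem{Co} Th. Coulhon, Dimension \`a l'infini d'un semi-groupe analytique,
\textit{Bull. Sci. Math.} 114 (1990) 485--500.

\bibitem{CDS} Th. Coulhon, B. Devyver and A. Sikora, Gaussian heat kernel estimates: from
functions to forms, arXiv:1606.02423.

\bibitem{CZ} Th. Coulhon and Qi S. Zhang, Large time behavior of heat kernels on forms,
\textit{J. Differential Geom.} 77 (2007) 353--384.

\bibitem{CK} C.B. Croke and H. Karcher, Volumes of small balls on open manifolds: lower
bounds and examples, \textit{Trans. Amer. Math. Soc.} 309 (1988) 753--762.

\bibitem{Da} E.B. Davies, \textit{Heat Kernels and Spectral Theory}, Cambridge University
Press, 1989.

\bibitem{EN} K.-J. Engel and R. Nagel, \textit{One-Parameter Semigroups for Linear
Evolution Equations}, Springer, 2000.

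\bibitem{Ga} M.P. Gaffney, The conservation property of the heat equation on Riemannian
manifolds, \textit{Comm. Pure Appl. Math.} 12 (1959) 1--11.

\bibitem{Gr} A. Grigor'yan, Upper bounds of derivatives of the heat kernel on an arbitrary
complete manifold, \textit{J. Funct. Anal.} 127 (1995) 363--389.

\bibitem{Gu} B. G\"uneysu, \textit{Covariant Schr\"odinger Semigroups on Riemannian
Manifolds}, Birkh\"auser, 2017.

\bibitem{HSU} H. Hess, R. Schrader and D.A. Uhlenbrock, Domination of semigroups and
generalization of Kato's inequality, \textit{Duke Math. J.} 44 (1977) 893--904.

\bibitem{Kh} R.Z. Khas'minskii, On positive solutions of the equation
$\mathfrak Au+Vu=0$, \textit{Theory Probab. Appl.} 4 (1959) 309--318.

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator,
\textit{Acta Math.} 156 (1986) 153--201.

\bibitem{MO} J. Magniez and E.M. Ouhabaz, $L^p$-estimates for the heat semigroup on
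differential forms, and related problems, arXiv:1705.06945 (2017). Statements and numbers
refer to this version.

\bibitem{Me} N.G. Meyers, An $L^p$-estimate for the gradient of solutions of second order
elliptic divergence equations, \textit{Ann. Scuola Norm. Sup. Pisa} 17 (1963) 189--206.

\bibitem{Ou} E.M. Ouhabaz, Comportement des noyaux de la chaleur des op\'erateurs de
Schr\"odinger et applications \`a certaines \'equations paraboliques semi-lin\'eaires,
\textit{J. Funct. Anal.} 238 (2006) 278--297.

\bibitem{Si} B. Simon, Schr\"odinger semigroups, \textit{Bull. Amer. Math. Soc.} 7 (1982)
447--526.

\bibitem{St} R.S. Strichartz, Analysis of the Laplacian on the complete Riemannian
manifold, \textit{J. Funct. Anal.} 52 (1983) 48--79.

\bibitem{Vo} H. Vogt, $L_\infty$-estimates for the torsion function and $L_\infty$-growth
of semigroups satisfying Gaussian bounds, arXiv:1611.03676.

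\end{thebibliography}
\end{document}
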